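\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.5cm]{geometry}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Res}{\operatorname*{Res}}
\newcommand{\hf}{\tfrac12}
\newcommand{\wD}{\widetilde D}
\newcommand{\wQ}{\widehat Q}

\begin{document}

\begin{center}
{\large Solution of the $SU(N)$, $Sp(2n)$ and $O(2n)$ Vertex Models\\
with Non-Commuting Open Boundaries}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We construct eigenvectors and eigenvalues of the double-row transfer matrices
of the rational $Sp(2n)$ and $O(2n)$ vertex models with two $K$-matrices that
cannot be diagonalized together. For four infinite families of boundary types
the relative orientation of the two ends is unconstrained. The algebraic Bethe
ansatz reduces the problem to an $SU(n)$ model with unconstrained boundaries,
which is solved along the way. Each angle between the boundaries adds one
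inhomogeneous term to the Bethe equations.
\end{abstract}

\centerline{PACS numbers: 05.50.+q, 02.30.Ik}
\centerline{Keywords: Algebraic Bethe Ansatz, Reflection Equation, Non-Diagonal Boundaries}
\bigskip

Sklyanin's extension of the quantum inverse scattering method \cite{SK}
attaches to an open chain of $L$ sites the commuting transfer matrices
$T(\lambda)=\Tr_a[K^{(+)}_a(\lambda)\Upsilon_a(\lambda)]$, where
\begin{equation}
\Upsilon_a(\lambda)=R_{aL}(\lambda-\theta_L)\cdots R_{a1}(\lambda-\theta_1)\,
K^{(-)}_a(\lambda)\,R_{a1}(\lambda+\theta_1)\cdots R_{aL}(\lambda+\theta_L).
\label{ups}
\end{equation}
All spaces are copies of $V=\mathbb C^N$. The inhomogeneities $\theta_j$ are
arbitrary and may vanish. We consider the weights
\begin{equation}
R(\lambda)=1+\frac{\cal P}{\lambda}\quad\mbox{for }SU(N),\qquad
R(\lambda)=1+\frac{\cal P}{\lambda}-\frac{\cal Q}{\lambda+\kappa}
\quad\mbox{for }Sp(2n),\ O(2n),
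\end{equation}
where ${\cal P}$ is the permutation. In the second case $N=2n\geq4$, and $V$
carries a bilinear form which is symmetric for $O(2n)$ ($\epsilon=1$) and
antisymmetric for $Sp(2n)$ ($\epsilon=-1$). The adjoint for this form is
denoted by $t$, and ${\cal Q}={\cal P}^{t_1}$, $\kappa=n-\epsilon$. The
boundaries are described by the known solutions \cite{AR,GU}
\begin{equation}
K^{(-)}(\lambda)=\xi+\lambda E_-,\qquad
K^{(+)}(\lambda)=\eta+(\lambda+h)E_+,\qquad E_\pm^2=1 .
\label{kma}
\end{equation}
For $SU(N)$ one has $h=N/2$, and $\xi,\eta$ are free. For the other two models
$h=\kappa$ and $E_\pm^t=\sigma_\pm E_\pm$ with $\sigma_\pm=\pm1$. A boundary
with $\sigma=-1$ preserves $GL(n)$ and its parameter $\xi$ or $\eta$ is free.
A boundary with $\sigma=1$ preserves $Sp(2r)\times Sp(2n-2r)$ or
$O(r)\times O(2n-r)$, and then $\xi=\frac14\Tr E_-$ or $\eta=-\frac14\Tr E_+$.
In every case
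\begin{equation}
R_{12}(\lambda-\mu)\Upsilon_1(\lambda)R_{12}(\lambda+\mu)\Upsilon_2(\mu)=
\Upsilon_2(\mu)R_{12}(\lambda+\mu)\Upsilon_1(\lambda)R_{12}(\lambda-\mu).
\label{re}
\end{equation}

Galleas and Martins \cite{GM} solved the $SU(N)$ model for $E_+=-E_-$ by
rotating both boundaries to diagonal form. They singled out the orthogonal and
symplectic models with general boundaries as a problem for the future. When
$E_+$ and $E_-$ do not commute no such rotation exists. For $SU(2)$ this
difficulty was overcome by the inhomogeneous $T$--$Q$ relation \cite{CY1,NE}
and by the modified algebraic Bethe ansatz \cite{BC,ZH,AV}. For $SU(N)$,
inhomogeneous relations for the eigenvalues were proposed in \cite{CY2}. For
$N=3$, Bethe states were obtained by combining a nested step with the rank one
solution \cite{SUN}, and the spectrum was characterized by separation of
variables \cite{MN}. Much less is known for the other classical groups. The
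algebraic Bethe ansatz has been carried out for diagonal boundaries
\cite{GP,GR}. For particular non-diagonal $K$-matrices, $T$--$Q$ relations have
been constructed from fusion identities \cite{LI1,LI2} and used to study the
ground state \cite{JI}. The $Sp(2n)$ boundaries of these works have a single
relative angle whatever the rank, and we know of no construction of their
eigenvectors.

The aim of this letter is to derive eigenvectors and eigenvalues of the
$Sp(2n)$ and $O(2n)$ models with non-commuting boundaries and up to
$\lfloor n/2\rfloor$ independent angles. We assume that $E_+E_-$ is
diagonalizable, which holds for generic complex $E_\pm$ and for all Hermitian
ones. No other relation between $E_+$ and $E_-$ is needed in the following
cases:
\begin{itemize}
\item[(a)] $Sp(2n)$ with one boundary of type $Sp(2r)\times Sp(2n-2r)$ and the
other of any type;
\item[(b)] $O(2n)$ with one boundary of type $GL(n)$ and the other of type
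$GL(n)$ or $O(r)\times O(2n-r)$ with $r$ even;
\item[(c)] $SU(N)$ with any two boundaries.
\end{itemize}
Case (c) removes the constraint of \cite{GM}. It is the natural extension of
\cite{SUN}, and it enters here as an ingredient of (a) and (b). The passage
from these two cases to an $SU(n)$ problem goes back to \cite{RE,DK} for closed
chains. Its open version, including the use of a crossing relation to express
one diagonal block of $\Upsilon$ through the other, is due to Gerrard and
Regelskis \cite{GR}, who take $K^{(+)}=1$ and diagonal $K^{(-)}$. We shall see
that it survives for non-commuting boundaries.

We begin with a normal form. As observed in \cite{GM}, conjugating both $E_\pm$
by a group element $G$ conjugates $T(\lambda)$ by $G^{\otimes L}$, so we may
choose the basis of $V$ freely. The pair $E_\pm$ is a representation of the
infinite dihedral group, and it is completely reducible because $E_+E_-$ is
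diagonalizable. An irreducible block is either a line, on which $E_\pm=s^\pm$
are signs, or a plane, on which $E_\pm$ are traceless and
$\Tr E_+E_-=2\cos\phi\neq\pm2$.

For $Sp(2n)$ and $O(2n)$ we also need a splitting $V=U\oplus\bar U$ into
isotropic subspaces invariant under both $E_\pm$. The bilinear form pairs blocks
of type $(s^+,s^-)$ with $(\sigma_+s^+,\sigma_-s^-)$, and blocks of type
$\cos\phi$ with $\sigma_+\sigma_-\cos\phi$. If two different types are paired we
put one in $U$ and the other in $\bar U$. A self-paired block has a form of its
own with $E_\pm^t=\sigma_\pm E_\pm$, antisymmetric if $\sigma_+=\sigma_-=-1$ and
symmetric otherwise. Its multiplicity space then inherits a form, and splits
into isotropic halves if that form is antisymmetric or the multiplicity is even.
The inherited form is antisymmetric in case (a), and in case (b) with two
$GL(n)$ boundaries. In the rest of case (b) the only self-paired type is
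$\cos\phi=0$, and its multiplicity has the parity of $r$, as one sees by
counting the eigenvalues $-1$ of the boundary with $\sigma=1$. So the splitting
exists in cases (a) and (b). It also exists for the other combinations when all
self-paired types have even multiplicity, as for the $Sp(2n)$ boundaries of
\cite{LI1} with $n$ even. Everything below applies to these too.

In dual bases of $U$ and $\bar U$ we now have
$E_\pm=\operatorname{diag}(e_\pm,\sigma_\pm e_\pm^T)$, where $T$ is the ordinary
transposition. For $SU(N)$ we put $n=N$ and $e_\pm=E_\pm$. The $n\times n$
matrices $e_\pm$ are block diagonal. Let ${\cal I}$ be the set of $l$ such that
the positions $l,l+1$ form a plane, and let $\phi_l$ be its angle. We assign to
such a plane the signs $s^\pm_l=1$, $s^\pm_{l+1}=-1$, and we set $\phi_l=0$ for
$l\notin{\cal I}$. For $O(2n)$ we leave aside the commuting case and order the
blocks so that the last one is a plane.

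The nesting produces $SU(N)$ chains with two kinds of sites. Let
$p=\sum e_{ij}\otimes e_{ji}$, $q=\sum e_{ij}\otimes e_{ij}$ and
$\ell(\lambda)=1-q/\lambda$. Adding a vector site of rapidity $\theta$, or a
conjugate site of rapidity $\zeta$, at the outer end of the chain means
\begin{equation}
\Upsilon\to R(\lambda-\theta)\,\Upsilon\,R(\lambda+\theta)\qquad\mbox{or}\qquad
\Upsilon\to\ell(\lambda+\tfrac N2-\zeta)\,\Upsilon\,\ell(\lambda+\tfrac N2+\zeta).
\label{sites}
\end{equation}
Both operations preserve (\ref{re}). For such a chain define
\begin{equation}
\Upsilon^\vee(-\lambda-\tfrac N2)=
\Big[\Upsilon(\lambda)-\frac{\Tr\Upsilon(\lambda)}{2\lambda+N}\Big]^T ,
\label{vee}
\end{equation}
where only auxiliary indices are transposed. Expanding both sides shows that
this operation sends either product ${\cal L}\Upsilon\widehat{\cal L}$ in
(\ref{sites}) to $\widehat{\cal L}^T\Upsilon^\vee{\cal L}^T$. It sends $K^{(-)}$
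to a multiple of a matrix of the same form. Thus $\Upsilon^\vee$ is, up to a
scalar, the operator of the chain with vector and conjugate sites interchanged,
and it satisfies (\ref{re}). For $Sp(2n)$ and $O(2n)$ the analogue is the
symmetry relation \cite{GU}
\begin{equation}
\Big[\Upsilon(\lambda)-\frac{\Tr\Upsilon(\lambda)}{2\lambda+2\kappa}
+\frac{\epsilon\Upsilon^t(\lambda)}{2\lambda+\kappa}\Big]^t
=\gamma(\lambda)\Upsilon(\bar\lambda),\qquad
\gamma(\lambda)=-\frac{\sigma_-\lambda(2\lambda+\kappa+\epsilon\sigma_-)}
{(\lambda+\kappa)(2\lambda+\kappa)},
\label{sym}
\end{equation}
with $\bar\lambda=-\lambda-\kappa$. To verify it, identify a matrix $X$ with the
vector $X_1|\omega\rangle$, where $|\omega\rangle$ spans the image of ${\cal Q}$.
A site then acts as $R_{1j}(\lambda-\theta_j)R_{2j}(\bar\lambda-\theta_j)$, and
the left side of (\ref{sym}) is the action of
$\epsilon{\cal P}R_{12}(\lambda-\bar\lambda)$. The Yang--Baxter equation reduces
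(\ref{sym}) to $L=0$, where it follows from (\ref{kma}).

We turn to the basic nesting step. Let $V=V_0\oplus V_1$ be a splitting
preserved by $E_\pm$, with dimensions $n_0,n_1$, and write
\begin{equation}
\Upsilon=\begin{pmatrix}A&B\\C&D\end{pmatrix},\qquad
E_+=\begin{pmatrix}E_0&0\\0&E_1\end{pmatrix},\qquad \eta'=\eta+\hf\Tr E_1 .
\end{equation}
Two situations are treated together. In case I the model is $SU(N)$, with sites
of both kinds. In case II it is $Sp(2n)$ or $O(2n)$, and $V_0=U$, $V_1=\bar U$.
On $V_0\otimes V_0$ and $V_1\otimes V_1$ the matrix $R$ equals
$a(\lambda)=1+p/\lambda$. Its diagonal and exchange blocks $b$, $c$ on the mixed
sectors, and some further notation, are
\[
\begin{array}{c|c|c|c|c|c|c}
 & b(\lambda) & c(\lambda) & \varrho & \delta & \pi[X] & \wD(\lambda)\\ \hline
\mbox{I} & 1 & \frac p\lambda & n_0 & 0 & X & D-\frac{\Tr A}{2x}\\[3pt]
\mbox{II} & 1-\frac q{\lambda+\kappa} &
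\frac p\lambda-\frac{\epsilon q}{\lambda+\kappa} & \kappa & \epsilon\sigma_+ &
X-\epsilon X^T & D-\frac{\Tr A-\epsilon A^T}{2x}
\end{array}
\]
Here $x=\lambda+\varrho/2$, and likewise $y=\mu+\varrho/2$. Note that
$\lambda\,c(\lambda)b^{-1}(\lambda)$ is a constant matrix $\tilde p$, equal to
$p$ in case I and to $p-\epsilon q$ in case II. In case II the blocks of
(\ref{sym}) read
\begin{equation}
\wD(\lambda)=\gamma(\lambda)\Big[A^T(\bar\lambda)+\frac{\Tr A(\bar\lambda)}{2x-\epsilon}\Big],
\qquad
\gamma(\lambda)B(\bar\lambda)=\epsilon\Big[B^T(\lambda)+\frac{B(\lambda)}{2x}\Big].
\label{symb}
\end{equation}
The transfer matrix therefore consists of two halves,
\begin{align}
\mbox{I}:\quad T&=\Tr[kA(\lambda)]+\Tr[k'\wD(\lambda)],&
k&=\tfrac{\lambda+h}{x}(\eta'+xE_0),& k'&=\eta+(\lambda+h)E_1,\label{TI}\\
\mbox{II}:\quad T&=\Tr[kA(\lambda)]+\gamma\Tr[k'A(\bar\lambda)],&
k&=(\lambda+h)\big(1-\tfrac{\delta}{2x}\big)k^\circ(\lambda),&
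k'&=\sigma_+(\lambda+h)k^\circ(\bar\lambda),\label{TII}
\end{align}
where $k^\circ(\lambda)=e_++\eta'/(\lambda+\frac n2)$. In (\ref{TII}) we have
used that $\eta'=0$ when $\sigma_+=1$.

The creation operator is $\beta(\mu)F=\langle B(\mu),F\rangle$, where
$\langle X,F\rangle=\Tr(XF)$ and $F$ is an $n_1\times n_0$ matrix whose entries
are vectors of the quantum space. Operators always act on these entries,
wherever they stand in a matrix product. With $s=\lambda+\mu$, one block of
(\ref{re}) is
\begin{align}
A_1(\lambda)a(s)B_2(\mu)={}&a(\mu-\lambda)B_2(\mu)b(s)A_1(\lambda)b^{-1}(\mu-\lambda)
\nonumber\\
&-B_1(\lambda)c(s)D_2(\mu)+B_1(\lambda)b(s)A_2(\mu)\frac{\tilde p}{\lambda-\mu}.
\label{AB}
\end{align}
We multiply it from the left by $F_2[1-p/(s+n_0)]k_1$, for an arbitrary matrix
$k$, and take both traces. The rules needed are $pX_1=X_2p$, $qX_1=qX_2^T$,
$pq=q$ and $qX_1q=q\Tr X$. The left side becomes
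$\Tr[kA(\lambda)]\beta(\mu)F$, and the second line becomes
\[
-\frac{\langle kB(\lambda),\pi[DF]\rangle}{x+y}
+\frac{1}{x-y}\Big\langle kB(\lambda),\pi\Big[FA-\frac{F\Tr A+F^TA}{x+y}\Big]\Big\rangle .
\]
Here $A$ and $D$ are taken at $\mu$, and the term $F^TA$ is present only in
case II. Partial fractions give
\begin{gather}
\Tr[kA(\lambda)]\,\beta(\mu)F=\beta(\mu)\Tr[kA^{[\mu]}(\lambda)]F
+\Big\langle kB(\lambda),\frac{Z}{x-y}-\frac{Z'}{x+y}\Big\rangle,\label{coA}\\
Z=\pi\Big[FA(\mu)-\frac{F\Tr A(\mu)+F^TA(\mu)}{2y}\Big],\qquad
Z'=\pi[\wD(\mu)F].\nonumber
\end{gather}
The operator $A^{[\mu]}$ is read from the first line of (\ref{AB}). It is $A$
with conjugate sites of $SU(n_0)$ added as in (\ref{sites}). In case I there is
one site, of rapidity $y$, carried by the column index of $F$. In case II there
is an inner site of rapidity $-y+\frac\epsilon2$, carried by the row index, and
an outer one of rapidity $y+\frac\epsilon2$, carried by the column index.

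In case II the rule for $\wD$ follows from (\ref{coA}) and (\ref{symb}). In
case I we apply (\ref{coA}) to $\Upsilon^\vee$, with $V_0$ and $V_1$
interchanged. This replaces $A$, $B$, $F$, $Z$, $Z'$, $x$, $y$ by
$[\wD-\Tr\wD/(2\lambda+N)]^T$, $B^T$, $F^T$, $Z'^T$, $Z^T$, $-x$, $-y$. For any
$k'$, and with $\hat k'=k'+\Tr k'/2x$, the result is
\begin{equation}
\Tr[k'\wD(\lambda)]\,\beta(\mu)F=\beta(\mu)\Tr[k'\wD^{[\mu]}(\lambda)]F
-\Big\langle B(\lambda)\hat k',\frac{Z'}{x-y}-\frac{Z}{x+y}\Big\rangle .
\label{coD}
\end{equation}
Here $\wD^{[\mu]}=a(x+y)\wD a(x-y)$ acts on the row index of $F$. We have used
(\ref{vee}) for $SU(n_1)$ to turn the new conjugate site into a vector site.

Let $T^{[\mu]}$ be (\ref{TI}) or (\ref{TII}) with $A$, $\wD$ replaced by
$A^{[\mu]}$, $\wD^{[\mu]}$. The unwanted terms of the two halves of $T$ add up to
\[
(\lambda+h)\Big\{\Big\langle M,\frac{Z}{x-y}-\frac{Z'}{x+y}\Big\rangle
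+\Big\langle M',\frac{Z'}{x-y}-\frac{Z}{x+y}\Big\rangle\Big\}.
\]
Here $(\lambda+h)M=kB$, while $(\lambda+h)M'$ is $-B\hat k'$ in case I and
$-Bk'^T+\epsilon k'B/2x$ in case II. For the last expression we used
(\ref{symb}) and the fact that $Z$ and $Z'$ are multiplied by $-\epsilon$ under
transposition. In both cases one finds
\[
M=E_0B+\frac{2\eta'-\delta E_0}{2x}B,\qquad
M'=-BE_1-\frac{2\eta'-\delta E_0}{2x}B .
\]
With $\Delta=Z-Z'$ and $\Sigma=Z+Z'$ this yields
\begin{gather}
T(\lambda)\beta(\mu)F=\beta(\mu)T^{[\mu]}(\lambda)F
+\frac{\lambda+h}{x^2-y^2}\langle B(\lambda),G(x)\rangle,\label{one}\\
G(x)=x(\Delta E_0+E_1\Delta)+y(\Sigma E_0-E_1\Sigma)+\Delta(2\eta'-\delta E_0).
\nonumber
\end{gather}

Two properties of $G$ make the Bethe ansatz work. The first is
\begin{equation}
\Res_{\lambda=\mu}T^{[\mu]}(\lambda)F=-\frac{\mu+h}{2y}\,G(y).
\label{res}
\end{equation}
Indeed, the factor $a(\mu-\lambda)$ in (\ref{AB}) has residue $-p$. This
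interchanges the spaces $1$ and $2$, so the residues of the first and last terms
of (\ref{AB}) cancel identically, and the first half of $T^{[\mu]}$ contributes
$-Zk$. In case I the second half contributes $\hat k'Z'$ in the same way. In
case II its pole comes from $b(\bar\lambda+\mu)$, and the residue is
\[
\gamma(\mu)\Tr_1\big[qA_1(\bar\mu)b^{-1}(2y)F_2(1-\epsilon p)k_1'a(2y)\big]
=k'^TZ'-\frac{\epsilon Z'k'}{2y},
\]
because $\gamma(\mu)qA_1(\bar\mu)b^{-1}(2y)=q\wD_2(\mu)$ by (\ref{symb}).
Comparison with $M$ and $M'$ gives (\ref{res}).

The second property is seen in eigenbases of $E_0$ and $E_1$. An entry of $G(x)$
for which the two eigenvalues are opposite does not depend on $x$. If both equal
$\varsigma$, the entry is $2\eta'+\varsigma(2x-\delta)$ times that of $\Delta$.
Hence $G(x)$ is obtained from $G(y)$ by a numerical linear map, provided that
$y-\frac\delta2\neq\pm\eta'$. Nothing about the orientation of $E_-$ has been
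used.

We pass to $m$ particles. Let $\Phi=\beta(\mu_1)\cdots\beta(\mu_m)$, and let
$T^{[\boldsymbol\mu]}$ contain the new sites of all the particles, those of
$\mu_1$ being outermost. Call the rapidities admissible if $\Upsilon(\mu_j)$ is
finite, $2y_j\notin\mathbb Z$, $y_i\pm y_j\notin\mathbb Z$ for $i\neq j$, and
$y_j-\frac\delta2\neq\pm\eta'$. We claim that then
\begin{equation}
T(\lambda)\Phi=\Phi\,T^{[\boldsymbol\mu]}(\lambda)
+\sum_{j=1}^m Y_j(\lambda)\Res_{\nu=\mu_j}T^{[\boldsymbol\mu]}(\nu)
\label{off}
\end{equation}
with finite operators $Y_j(\lambda)$. Another block of (\ref{re}) reads
\[
a(\mu_1-\mu_2)B_1(\mu_1)b(\mu_1+\mu_2)B_2(\mu_2)
=B_2(\mu_2)b(\mu_1+\mu_2)B_1(\mu_1)a(\mu_1-\mu_2).
\]
For admissible rapidities $a$ and the partial transpose of $b$ are invertible,
so creation operators can be reordered by invertible numerical matrices. Put
$\mu_0=\lambda$. The commutation rules bring $T(\lambda)\Phi$ to a sum of
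monomials, each made of entries of $B(\mu_i)$ for all $i\neq j$, in a fixed
order, followed by one entry of $A(\mu_j)$ or $\wD(\mu_j)$, where
$0\leq j\leq m$. The coefficients are rational in the $\mu_i$ and do not depend
on the sites of the chain.

These coefficients are unique, because the monomials are linearly independent.
To see this take $m+1$ vector sites with $\theta_i=\mu_i-w$, and let
$\mu_i=(i+1)\Theta$ with $\Theta\to\infty$. Then
$\Upsilon(\mu_i)/\mu_i\to R_{ai}(w)E_-$, which acts on the site $i$ alone and
has independent entries for small $w$. The monomials thus tend to independent
tensor products.

Now the terms with $j=0$ form $\Phi T^{[\boldsymbol\mu]}(\lambda)$. Those with
$j=1$ arise only from the unwanted term of (\ref{one}) followed by wanted terms
at all later steps. By the two properties of $G$ they have the form stated in
(\ref{off}). For any other $j$ we first move $\beta(\mu_j)$ to the left.
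Uniqueness shows that the reordering matrix intertwines the two versions of
$T^{[\boldsymbol\mu]}$, and that the $j$-th term has the stated form too. This
proves (\ref{off}) for generic rapidities, and by continuity for all admissible
ones. In particular, \emph{if $F$ is an eigenvector of
$T^{[\boldsymbol\mu]}(\lambda)$ whose eigenvalue $\Lambda(\lambda)$ is regular
at $\mu_1,\dots,\mu_m$, then $T(\lambda)\Phi F=\Lambda(\lambda)\Phi F$.}

The role of the reference state is played by a subspace ${\cal H}_0$, on which
all vector sites lie in $V_0$ and all conjugate sites in the dual of $V_1$. It
is preserved by $A$ and $D$ and annihilated by $C$. On ${\cal H}_0$ the block
$A$ is the $SU(n_0)$ operator (\ref{ups}) of the vector sites alone, with
$K^{(-)}$ restricted to $V_0$.

In case I we also need $\wD$. A vector site $j$ adds $A_j/(\lambda^2-\theta^2)$
to $D$ and leaves $\wD$ unchanged. A conjugate site sends $D$ to
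$\ell D\ell+q\Tr A/[(\lambda+h)^2-\zeta^2]$, and hence $\wD$ to $\ell\wD\ell$.
Consequently, for $F$ with entries in ${\cal H}_0$,
\begin{equation}
T^{[\boldsymbol\mu]}(\lambda)=\frac{\lambda+h}{x}\,T_0(\lambda)+\frac{\lambda}{x}\,T_1(x),
\label{split}
\end{equation}
where $T_0$ and $T_1$ act on different tensor factors. The $SU(n_0)$ transfer
matrix $T_0$ has the old vector sites, new conjugate sites $y_j$, and boundary
parameters $\xi$, $\eta'$. The $SU(n_1)$ transfer matrix $T_1$ has the old
conjugate sites, new vector sites $-y_j$, and parameters
$\xi-\frac12\Tr E_-|_{V_0}$, $\eta$. We take for $V_0$ the first irreducible
block and iterate. A line gives a scalar $T_0$, so only the planes remain.

For a plane we use the modified Bethe ansatz of \cite{BC,ZH,AV}. Since our sites
can be at resonant positions, we derive it for arbitrary rapidities. For $N=2$,
$q$ is conjugate to $1-p$ on the site space. A conjugate site is therefore a
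vector site with $\theta=\zeta$, times the scalar
$(\lambda^2-\zeta^2)/[(\lambda+1)^2-\zeta^2]$. So let there be $m$ vector sites,
take $m$ rapidities, and put $Q_*(\lambda)=\prod(\lambda^2-\theta_j^2)$,
$Q(x)=\prod(x^2-y_j^2)$ with $x=\lambda+\frac12$.

Choose the basis with $E_+=\operatorname{diag}(1,-1)$. The vector $v=(1,\tau)$
with $\tau=(1-\cos\phi)/(E_-)_{12}$ satisfies $E_-v=v$. On
$\Omega=v^{\otimes m}$ the matrix $\Upsilon$ is triangular in an eigenbasis of
$E_-$, which means
\[
A\Omega=\Big[(\xi+\lambda)\frac{Q_*(\lambda+1)}{Q_*(\lambda)}-\tau B\Big]\Omega,\qquad
\wD\Omega=\frac{\lambda(\xi-\lambda-1)+\tau(\lambda+1)B}{x}\,\Omega .
\]
The identity (\ref{off}), with $n_0=n_1=1$, holds on any vector. The $B$'s now
commute, and
\[
Y_j=-\frac{2y_j(\lambda+1)}{(\mu_j+1)(x^2-y_j^2)}\,B(\lambda)\prod_{i\neq j}B(\mu_i).
\]
We get $T^{[\boldsymbol\mu]}\Omega=[\Lambda_0-\tau(\lambda+1)u(x)B(\lambda)]\Omega$, where
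\begin{gather*}
\Lambda_0=\frac{\lambda+1}{x}(\eta+\lambda)(\xi+\lambda)
\frac{Q_*(\lambda+1)Q(x-1)}{Q_*(\lambda)Q(x)}
+\frac{\lambda}{x}(\eta-\lambda-1)(\xi-\lambda-1)\frac{Q(x+1)}{Q(x)},\\
u(x)=\frac{(\eta+x-\frac12)Q(x-1)-(\eta-x-\frac12)Q(x+1)}{xQ(x)} .
\end{gather*}
The function $u$ is even and tends to $2$ at infinity. In (\ref{off}) the terms
with $Y_j$ subtract its pole parts, so its total contribution is
$-2\tau(\lambda+1)B(\lambda)\Phi\Omega$.

Next put $\widehat B(x)=Q_*(\lambda)B(\lambda)/[\lambda(E_-)_{12}]$. Adding one
site at a time shows that this operator is triangular, with diagonal entries
$g(x)=\prod_j[x^2-(\theta_j\pm\frac12)^2]$, one for each choice of signs. For
generic $\theta_j$ it is therefore diagonalizable. Each quotient
$Q_*(x-\frac12)Q_*(x+\frac12)/g(x)$ is monic of degree $m$ in $x^2$, and
Lagrange interpolation gives, with $y_0=x$,
\[
\prod_{j=0}^m\widehat B(y_j)=\sum_{j=0}^m
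\frac{Q_*(y_j-\frac12)Q_*(y_j+\frac12)}{\prod_{i\neq j}(y_j^2-y_i^2)}
\prod_{i\neq j}\widehat B(y_i).
\]
By continuity this holds for all $\theta_j$. Substituting it we obtain
\begin{equation}
T\Phi\Omega=\Lambda\,\Phi\Omega+\sum_jY_j\Omega\Res_{\lambda=\mu_j}\Lambda,\qquad
\Lambda=\Lambda_0+2(\cos\phi-1)\lambda(\lambda+1)\frac{Q_*(\lambda+1)}{Q(x)} .
\label{plane}
\end{equation}

It remains to join the steps for $Sp(2n)$ and $O(2n)$. On ${\cal H}_0$ both
halves of (\ref{TII}) are proportional to one $SU(n)$ transfer matrix, taken at
$\lambda$ and at $\bar\lambda$. It has boundaries $\xi+\lambda e_-$ and
$\eta'+(\lambda+\frac n2)e_+$, the $L$ vector sites, and the pairs of conjugate
sites $(y_j+\frac\epsilon2,-y_j+\frac\epsilon2)$.

This chain has two kinds of intertwiners. Adjacent conjugate sites are
interchanged by $1+(\zeta_{\rm in}-\zeta_{\rm out})p$. As for the outermost
conjugate site, let $X$ be the operator $\Upsilon$ of the remaining sites and
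$\tilde x=\lambda+\frac n2$. Then $(\tilde x^2-\zeta^2)$ times the transfer
matrix $t(\zeta)$ equals $-\tilde x(2\eta'X+\zeta[X,e_+])^T$, acting on that
site, plus terms that are even in $\zeta$ and commute with $e_+^T$. Hence
$t(\zeta)(\eta'+\zeta e_+^T)=(\eta'+\zeta e_+^T)t(-\zeta)$.

Let $J$ be the product of these operators which carries the outer member of each
pair to the boundary, reverses its rapidity and carries it back. It is
invertible for admissible rapidities. It maps eigenvectors of the chain with
pairs $(-y_j-\frac\epsilon2,-y_j+\frac\epsilon2)$ to those of the chain we need.
On the subspace where a new pair has $p_{12}=-\epsilon$, the identity
$q_1q_2=q_1p_{12}$ gives
\begin{equation}
\ell_1(\nu+\epsilon)\ell_2(\nu)=1-\frac{q_1+q_2}{\nu},
\label{fuse}
\end{equation}
where $\nu=x+y_j$ to the left of $\Upsilon$. The same holds to its right with
$1\leftrightarrow2$ and $\nu=x-y_j$. This subspace is therefore invariant. For
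$Sp(2n)$ we simply apply the $SU(n)$ construction to the new chain. For $O(2n)$
we do the same until we reach the last plane, and there we put every pair in its
singlet, on which $q_1+q_2=1$. The pairs then drop out of that block and leave
the factor $\wQ(x-1)/\wQ(x)$, where $\wQ(x)=\prod_{j=1}^m(x^2-y_j^2)$.

We can now state the result. Let $Q_0(u)=\prod_{j=1}^L(u^2-\theta_j^2)$. For
$1\leq l\leq n-1$ let $Q_l(u)=\prod_{j=1}^{m_l}(u^2-(y^{(l)}_j)^2)$ collect the
variables $y$ of the step that cuts between the positions $l$ and $l+1$. Put
$Q_n(u)=\wQ(u+\frac12)\wQ(u-\frac12)$ for $Sp(2n)$, and $Q_n=1$ otherwise. With
$m_l=\frac12\deg Q_l$, the only restriction on the degrees is
\begin{equation}
m_l=m_{l-1}+m_{l+1}\qquad\mbox{for }l\in{\cal I}.
\end{equation}
Writing $\eta'=\eta$ for $SU(N)$, the boundary factors are
\[
f_i(u)=\big[\xi_i+s_i^-(u-\hf)\big]\big[\eta_i+s_i^+u\big],\qquad
\xi_i=\xi-\hf\sum_{j<i}s_j^-,\qquad \eta_i=\eta'+\hf\sum_{j>i}s_j^+ .
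\]
By (\ref{split}) the function $\Lambda/[\lambda(2\lambda+n)]$ of an $SU(n)$
chain is a sum over its blocks. Together with (\ref{plane}) this gives
\begin{align}
H(\lambda)={}&\sum_{i=1}^n\frac{2f_i(\lambda+\frac i2)}{(2\lambda+i-1)(2\lambda+i)}\,
\frac{Q_{i-1}(\lambda+\frac{i+1}2)}{Q_{i-1}(\lambda+\frac{i-1}2)}\,
\frac{Q_i(\lambda+\frac{i-2}2)}{Q_i(\lambda+\frac i2)}\nonumber\\
&+\sum_{l\in{\cal I}}(\cos\phi_l-1)
\frac{Q_{l-1}(\lambda+\frac{l+1}2)\,Q_{l+1}(\lambda+\frac{l-1}2)}{Q_l(\lambda+\frac l2)} .
\label{H}
\end{align}
For $O(2n)$ the three terms $i=n-1$, $i=n$ and $l=n-1$ are to be multiplied by
$\wQ(\lambda+\frac\kappa2-1)/\wQ(\lambda+\frac\kappa2)$. The eigenvalue of the
$SU(N)$ model is $\Lambda(\lambda)=\lambda(2\lambda+N)H(\lambda)$, which reduces
to that of \cite{GM} when ${\cal I}$ is empty and $s^+_i=-s^-_i$. For $Sp(2n)$
and $O(2n)$, Eq.~(\ref{TII}) gives
\begin{equation}
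\Lambda(\lambda)=\frac{2\lambda(\lambda+\kappa)}{2\lambda+\kappa}
\Big[(2\lambda+\kappa-\epsilon\sigma_+)H(\lambda)
+\sigma_+\sigma_-(2\lambda+\kappa+\epsilon\sigma_-)H(-\lambda-\kappa)\Big].
\label{eig}
\end{equation}
The corresponding vector is
\begin{equation}
|\Psi\rangle=\beta(y_1-\tfrac\kappa2)\cdots\beta(y_m-\tfrac\kappa2)\,J\,|\psi\rangle .
\label{vec}
\end{equation}
The $SU(n)$ vector is defined recursively by
$|\psi\rangle=\Phi\,(|\psi_0\rangle\otimes|\psi_1\rangle)$, with the $\Phi$ of
case I. Here $|\psi_0\rangle$ is $1$ for a line and the vector $\Phi\Omega$ of
(\ref{plane}) for a plane, and $|\psi_1\rangle$ is the vector of the remaining
blocks.

The Bethe equations express the vanishing of the residues in (\ref{off}) and
(\ref{plane}). Each root $y$ of $Q_l$, $1\leq l\leq n-1$, must satisfy
\begin{align}
\frac{f_l(y)}{2y-1}\frac{Q_{l-1}(y+\frac12)}{Q_{l-1}(y-\frac12)}Q_l(y-1)
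&+\frac{f_{l+1}(y+\frac12)}{2y+1}\frac{Q_{l+1}(y-\frac12)}{Q_{l+1}(y+\frac12)}Q_l(y+1)
\nonumber\\
&=y(1-\cos\phi_l)\,Q_{l-1}(y+\hf)\,Q_{l+1}(y-\hf).
\label{bae}
\end{align}
For $O(2n)$ and $l=n-2$ the second term is multiplied by
$\wQ(y-\frac12)/\wQ(y+\frac12)$. The roots $y$ of $\wQ$ must satisfy, for
$Sp(2n)$,
\begin{equation}
\frac{(2y+\sigma_+)f_n(y-\frac12)}{(y-1)(2y-1)}\frac{\wQ(y-2)}{Q_{n-1}(y-1)}
+\sigma_+\sigma_-\frac{(2y-\sigma_-)f_n(-y-\frac12)}{(y+1)(2y+1)}
\frac{\wQ(y+2)}{Q_{n-1}(y+1)}=0,
\label{baeC}
\end{equation}
and for $O(2n)$,
\begin{equation}
(2y-\sigma_+)\frac{\wQ(y-1)}{Q_{n-2}(y-\frac12)}
+\sigma_+\sigma_-(2y+\sigma_-)\frac{\wQ(y+1)}{Q_{n-2}(y+\frac12)}=0 .
\label{baeD}
\end{equation}
To obtain (\ref{baeD}) we used that the three terms of the last plane, without
their common factor and multiplied by $Q_{n-2}(x-\frac12)$, add up to an even
function of $x=\lambda+\frac\kappa2$.

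All steps are admissible under the following conditions, which are stronger than
necessary. No root $y_j^{(l)}$ or $y_j$, and no sum or difference of two of them
or of one of them and a $\theta_i$, lies in $\frac12\mathbb Z$. Moreover
$y^{(l)}_j\neq\pm\eta_l$ and $y_j-\frac12\epsilon\sigma_+\neq\pm\eta'$.
\emph{Under these conditions every solution of (\ref{bae}) and of (\ref{baeC})
or (\ref{baeD}) gives $T(\lambda)|\Psi\rangle=\Lambda(\lambda)|\Psi\rangle$, with
$\Lambda$ and $|\Psi\rangle$ given by (\ref{eig}) and (\ref{vec}).} For $SU(N)$
the same holds for $|\psi\rangle$, with (\ref{bae}) alone.

One may ask whether the step from $Sp(2n)$ or $O(2n)$ to $SU(n)$ loses states,
or produces only null vectors. We answer this for boundaries of different types
with the largest number of angles, using an asymptotic regime in the spirit of
\cite{TV}. \emph{Let $\sigma_+\sigma_-=-1$, and let all blocks be planes with
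generic angles. Let $\theta_j=i\Theta\vartheta_j$ with distinct $\vartheta_j>0$
and $\Theta$ large. Then $T(\lambda)$ has a basis of eigenvectors (\ref{vec}),
in which $|\psi\rangle$ is an eigenvector of the $SU(n)$ chain and the
eigenvalue is regular at the $m\leq L$ admissible rapidities.}

Let $z_1,\dots,z_n$ be the eigenvalues of $g=e_+e_-$, which come in reciprocal
pairs. Then $E_-E_+$ has the $2n$ distinct eigenvalues $z_k$ on $U$ and $-z_k$
on $\bar U$. Choose one of them for each site. To each site $j$ with a choice in
$\bar U$ attach one rapidity $\theta_j+w_j$. Let ${\sf r}_j$ and ${\sf h}_j$ be
the residues of $T^{[\boldsymbol\mu]}/\theta_j^2$ at this rapidity and at
$\theta_j$, restricted to the image under $J$ of the subspace (\ref{fuse}).
These operators commute and are holomorphic in $w_j$ and $1/\Theta$.

As $\Theta\to\infty$ we have $\Upsilon(\theta_j+w)/\theta_j\to R_{aj}(w)E_-$, so
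the sites decouple. On a site without rapidity ${\sf h}_j\to e_-e_+$. On a site
with one, the limit of $J$ gives $F=Xe_+$ with $X^T=-\epsilon X$, while
$A=a(w)e_-$ and $D=\sigma_-b(w)e_-^T$. By (\ref{res}), ${\sf r}_jF=0$ becomes
$\pi[FA]e_+=\sigma_+e_+^T\pi[DF]$. Let $W=\frac12\pi[DF]$ have components
$W^s_{ik}$ in an eigenbasis of $g$, where $s$ is the index of the site, and put
$\chi_k=\sum_sW^s_{sk}$. Using $b^{-1}(w)=1+q/(w-\epsilon)$, this equation and
the resulting vector are
\[
(1+z_iz_k)W^s_{ik}=-\frac{\delta_{is}\chi_k-\epsilon\delta_{ks}\chi_i}{w},
\qquad \beta F=-\frac{2\epsilon}{w}\,\chi\in\bar U .
\]
So $W$ is determined by $\chi$, and $\chi_k\neq0$ is possible exactly at
\[
w=w^{(k)}=\frac{\epsilon}{1+z_k^2}-\sum_s\frac1{1+z_sz_k}.
\]
The map $X\mapsto W$ is equivalent to $X\mapsto\pi[b(w)(g^{-1})^TX]$. The same
contraction shows that it is invertible unless
$w=\frac\epsilon2-n+\sum_sz_s/(z_s+z_k)$ for some $k$. When the angles have
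large and widely separated imaginary parts, these last values tend to integers,
whereas the $w^{(k)}$ tend to half-odd integers. For generic angles, therefore,
no $w^{(k)}$ equals one of them or is an integer. Thus $\beta$ maps the kernel
of ${\sf r}_j$ at $w^{(k)}$ isomorphically onto a subspace containing the $k$-th
basis vector of $\bar U$. By (\ref{one}) it intertwines ${\sf h}_j$ with
$E_-E_+$.

The joint spectrum of the ${\sf r}_j$ and ${\sf h}_j$ is an analytic set of pure
dimension $m+1$, since joint eigenvalues depend continuously on $w_j$ and
$1/\Theta$. The $m$ equations ${\sf r}_j=0$ cut out a subset of dimension at
least one through the point just found, and at $1/\Theta=0$ this point is
isolated. Solutions therefore exist for all large $\Theta$. Their joint
eigenspace is preserved by the commuting operators
$T^{[\boldsymbol\mu]}(\lambda)$, so it contains a common eigenvector. After
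normalization its image (\ref{vec}) tends to the chosen product of eigenvectors
of $E_-E_+$. These $(2n)^L$ products form a basis, which proves the assertion.

We end by indicating what remains open. The last argument concerns the first
step only. We have not proved that the nested vectors $|\psi\rangle$ are always
non-zero, nor that the solutions of (\ref{bae})--(\ref{baeD}) exhaust the
spectrum. Our method also requires a $U(1)$ symmetry shared by the two
boundaries, namely the one that distinguishes $U$ from $\bar U$. It is absent
for two generic $GL(n)$ boundaries of the $Sp(2n)$ model, for two generic
$O(r)\times O(2n-r)$ boundaries, and in case (b) with $r$ odd. These cases, the
$O(2n+1)$ model and the $K$-matrices of \cite{AR} that are not linear in
$\lambda$ are not covered here.

\begin{thebibliography}{99}
\bibitem{SK} E.K. Sklyanin, {\em J. Phys. A 21 (1988) 2375}.
\bibitem{AR} D. Arnaudon, J. Avan, N. Cramp\'e, A. Doikou, L. Frappat and
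E. Ragoucy, {\em arXiv:math/0304150}.
\bibitem{GU} N. Guay and V. Regelskis, {\em arXiv:1407.5247}.
\bibitem{GM} W. Galleas and M.J. Martins, {\em Phys. Lett. A 335 (2005) 167}.
\bibitem{CY1} J. Cao, W.-L. Yang, K. Shi and Y. Wang, {\em arXiv:1306.1742}.
\bibitem{NE} R.I. Nepomechie, {\em arXiv:1307.5049}.
\bibitem{BC} S. Belliard and N. Cramp\'e, {\em SIGMA 9 (2013) 072}.
\bibitem{ZH} X. Zhang, Y.-Y. Li, J. Cao, W.-L. Yang, K. Shi and Y. Wang,
{\em J. Stat. Mech. (2015) P05014}.
\bibitem{AV} J. Avan, S. Belliard, N. Grosjean and R.A. Pimenta,
{\em arXiv:1506.02147}.
\bibitem{CY2} J. Cao, W.-L. Yang, K. Shi and Y. Wang, {\em arXiv:1312.4770}.
\bibitem{SUN} P. Sun et al., {\em arXiv:1705.09478}; {\em arXiv:1712.08525}.
\bibitem{MN} J.M. Maillet and G. Niccoli, {\em arXiv:1904.00852}.
\bibitem{GP} T. Gombor and L. Palla, {\em JHEP 02 (2016) 158}.
\bibitem{GR} A. Gerrard and V. Regelskis, {\em arXiv:1909.12123}.
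\bibitem{LI1} G.-L. Li et al., {\em arXiv:1812.03618}; {\em arXiv:2011.02746}.
\bibitem{LI2} G.-L. Li et al., {\em arXiv:1902.08891}.
\bibitem{JI} Z. Ji, G.-L. Li, Y. Qiao, J. Cao and W.-L. Yang,
{\em arXiv:2611.01016}.
\bibitem{RE} N.Yu. Reshetikhin, {\em Theor. Math. Phys. 63 (1985) 555}.
\bibitem{DK} H.J. de Vega and M. Karowski, {\em Nucl. Phys. B 280 (1987) 225}.
\bibitem{TV} V. Tarasov and A. Varchenko, {\em Int. Math. Res. Not. (1995) 637}.
\end{thebibliography}

\end{document}
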